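# No Bad Stationary Points in Kernel Feature Selection: Sharp Finite-Sample Guarantees for the Laplace Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernel feature selection learns one weight per covariate inside a kernel ridge regression. The objective is nonconvex. Its high-dimensional theory has so far covered only descent started from a point free of noise variables, and only signals of size at least $(\log p/n)^{1/24}$. We show that for the Laplace kernel and other $\ell_1$ kernels, suitably tuned, *every* stationary point of the empirical objective excludes all noise variables and contains each main effect of size at least $C(\log p+s\log n)/n$, with high probability. Here $s$ is the number of signal variables. This threshold is minimax optimal when $s\log n\lesssim\log p$. For fixed $s$, repeated solves recover hierarchical interactions at the same threshold up to logarithmic factors. For fixed signals and $n\gtrsim\log p$, a single solve is enough.

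## 1. Introduction

When covariates outnumber observations, a flexible regression fit is of limited use unless it also says which covariates matter. Kernel feature selection [GC02, All13] handles both tasks with one objective. Given $n$ independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$, it minimizes

$$
\mathcal J_{n,\gamma}(\beta)=\mathcal J_n(\beta)+\gamma\|\beta\|_1,\qquad
\mathcal J_n(\beta)=\min_{f\in\mathcal H}\ \tfrac12\widehat{\mathbb E}\big[(Y-f(\beta\odot X))^2\big]+\tfrac\lambda2\|f\|_{\mathcal H}^2
\tag{1.1}
$$

over $\mathcal B_M=\{\beta\ge0:\|\beta\|_1\le M\}$, and reports the support of $\beta$. Here $\mathcal H$ is the reproducing kernel Hilbert space of an $\ell_1$ kernel $h(\|x-x'\|_1)$. The Laplace kernel is the case $h(u)=e^{-u}$. Since (1.1) is nonconvex, a useful guarantee must concern stationary points. Two kinds are available.

1. *Finite samples, one trajectory.* Ruan, Liu and Jordan [RLJ21, Corollaries 1–3] prove selection consistency for projected gradient descent. They require $\gamma\gtrsim\lambda^{-7/2}(\log p/n)^{1/4}\log^2n$ and signal size $\gtrsim\lambda^{1/2}+\lambda\gamma$. The best $\lambda$ gives the threshold $(\log p/n)^{1/24}$, up to logarithms. The starting point must vanish on the noise variables, and interactions are found by solving again with the selected weights pinned. In fixed dimension, [JLR21] removes the penalty, again starting from the origin.

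2. *Population, all stationary points.* The same authors later showed that unpenalized population stationary points with a nontrivial fit discard Gaussian noise variables [RLJ25]. There an interacting variable is recovered if the weights of its partners are assumed to be bounded away from zero. Finite samples are left for future work.

Related results concern other procedures. Liu and Ruan [LR20] exclude noise at all stationary points of a metric learning objective, which has no inner regression. Zhu, Davis, Drusvyatskiy and Fazel [ZDDF25] learn sparse polynomials by reweighting a kernel on fresh samples, with $n$ a power of $p$.

We describe all stationary points of (1.1) in finite samples, at essentially the weakest signal level that any method can detect.

- Every stationary point excludes every noise variable, whatever the joint law of the noise variables (Theorem 1).
- The exponent $1/24$ improves to $1$, which is optimal (Theorem 2, Corollary 1, Proposition 1).
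- Hierarchical interactions appear at every stationary point, without pinning (Theorem 3).
- The uniform gradient error improves from $\lambda^{-7/2}(\log p/n)^{1/4}\log^2 n$ in [RLJ21, Theorem 4] to $\lambda^{-2}(\log p/n)^{1/2}$ (Theorem 4).

**Example.** Let $X$ be uniform on $\{\pm1\}^p$ and $Y=\theta(X_1+X_1X_2+X_1X_2X_3)+\xi$, with $\xi$ standard normal and $\theta\le1$. Ignore factors of $\log n$. The guarantee of [RLJ21] needs $n\gtrsim\theta^{-48}\log p$ to find even $X_1$. Below, three solves from arbitrary starting points return exactly $\{1,2,3\}$ once $n\gtrsim\theta^{-2}\log p$. One solve does so once $n\gtrsim\theta^{-12}\log p$.

The proofs of Theorems 1–3 never compare the empirical gradient with the population gradient. We write the kernel as a Poisson mixture of products of signs. This is the classical random telegraph process, a relative of the Mondrian construction [BLG+16]. Bounding a mixture by its worst component costs only $\log p$, as in multiple kernel learning [CMR10]. We then dominate the residual at an arbitrary $\beta$ by a residual that ignores the noise variables. This step is in the spirit of the primal–dual witness method [Wai09, LW17], but it needs no restricted convexity.

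Section 2 gives the mixture representation, and Section 3 draws its deterministic consequences for the gradient. Section 4 states the guarantees and proves Theorems 1–3. The supporting estimates are in the appendices.

### 1.1 Notation

The symbols $\mathbb E$ and $\widehat{\mathbb E}$ denote population and sample averages. Boldface $\mathbf E,\mathbf P$ refer to auxiliary randomness, with the data fixed. We write $\|Z\|_{\psi_2}=\inf\{v:\mathbb Ee^{Z^2/v^2}\le2\}$.

A function of $(X,Y)$ is identified with its vector of sample values, and $y$ is the response vector. We put $\langle v,w\rangle=n^{-1}\sum_iv_iw_i$, with norm $\|v\|$. A kernel $k$ is identified with the matrix $n^{-1}(k(X^{(i)},X^{(j)}))_{ij}$, so $\|k\|_{\rm op}\le\sup|k|$. The kernel $\psi(x)\psi(x')$ is written $\psi\otimes\psi$, and $1$ is the constant kernel. Products of kernels, written $\circ$ or $\prod$, and their powers are pointwise. By Schur's theorem, multiplying by a positive semidefinite kernel preserves the order $\preceq$.

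A point $\beta$ is *stationary* in a convex set if $\nabla\mathcal J_{n,\gamma}(\beta)^\top(\beta'-\beta)\ge0$ for every $\beta'$ in the set. Limit points of projected gradient descent with a small step size are stationary, from any start [Ber99, Proposition 2.3.2].

## 2. The $\ell_1$ Kernel as a Mixture of Signs

Throughout, $n\ge3$, $p\ge2$, $0<\lambda\le1$, $X\in[-1,1]^p$, and
$$h(u)=\int e^{-tu}\mu(dt)$$
for a probability measure $\mu\ne\delta_0$ on $[0,1]$. After rescaling, this covers bounded covariates and all $\ell_1$ kernels allowed in [RLJ21]. Fix $\bar b\ge1$ that bounds $M$ and the $\ell_1$ norm of all weights considered. Constants $c,C,C_0,C_1$ depend only on $\mu$ and $\bar b$.

Put $D_j=|x_j-x_j'|$ and $G_j=1-D_j$, and define
$$K_\beta=h\Big(\sum_j\beta_jD_j\Big),\qquad Q_\beta=-h'\Big(\sum_j\beta_jD_j\Big).$$
A uniform point $U\in[-1,1]$ separates $x_j$ from $x_j'$ with probability $D_j/2$. Hence $G_j=\mathbf E[\operatorname{sgn}(x_j-U)\operatorname{sgn}(x_j'-U)]$, where $\operatorname{sgn}0=1$. For a word $J=(j_1,\dots,j_k)$ and independent uniform $U_i$, put
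$$\chi_J(x)=\prod_{i\le k}\operatorname{sgn}(x_{j_i}-U_i),\qquad G_J=\mathbf E[\chi_J\otimes\chi_J]=G_{j_1}\circ\dots\circ G_{j_k}.$$
Given $\beta$, draw $t\sim\mu$ and then independent $N_j\sim\text{Poisson}(t\beta_j)$. Let $\chi$ be $\chi_J$ for the word in which each $j$ occurs $N_j$ times. Write $N_F=\sum_{j\in F}N_j$ and $\pi_T=\prod_{j\in T}\beta_j$.

**Lemma 1.** *We have*
$$K_\beta=\mathbf E[\chi\otimes\chi],\qquad Q_\beta=\mathbf E[t\,\chi\otimes\chi],\qquad \beta_j\,Q_\beta\circ G_j=\mathbf E[N_j\,\chi\otimes\chi].$$
*Moreover, $Q_\beta\succeq c^{|T|+1}\pi_T\prod_{j\in T}(1+G_j)$ for every $T\subseteq[p]$.*

*Proof.* Given $t$, we have $\mathbf E[G_j^{N_j}]=e^{-t\beta_jD_j}$ and $\mathbf E[N_jG_j^{N_j}]=t\beta_jG_je^{-t\beta_jD_j}$. These give the identities.

For the last claim, write $Q_\beta=\int te^{-t\|\beta\|_1}\prod_je^{t\beta_jG_j}\mu(dt)$. Each factor $e^{t\beta_jG_j}$ dominates $1+t\beta_jG_j$, which dominates both $1$ and $(t\beta_j/\bar b)(1+G_j)$. Finally, $\int t^{|T|+1}d\mu\ge(\int t\,d\mu)^{|T|+1}$. ∎

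## 3. Analysis of the Gradient

To include the repeated solves of [RLJ21], fix $\tau\in[0,1]$ and let
$$\mathcal B_{M,V}=\{\beta\ge0:\ \beta_j=\tau\text{ for }j\in V,\ \|\beta_{V^c}\|_1\le M\}.$$
Thus $\mathcal B_{M,\emptyset}=\mathcal B_M$. Let $L$ be the least positive integer with $M^L/L!\le\lambda$. Then $L\le C\log(e/\lambda)$.

The residual at $\beta$ is $r=\lambda(K_\beta+\lambda I)^{-1}y$, and $\mathcal J_n(\beta)=\frac12\langle y,r\rangle$. Since $\partial_jK_\beta=Q_\beta\circ G_j-Q_\beta$, the gradient formula of [RLJ21] takes the form
$$-2\lambda\,\partial_j\mathcal J_n(\beta)=\langle r,(Q_\beta\circ G_j)r\rangle-\langle r,Q_\beta r\rangle.\tag{3.1}$$
Also $\|r\|\le\|y\|$. Because $t\le1$ and $\lambda^2x/(x+\lambda)^2\le\lambda/4$ for $x\ge0$,
$$0\le\langle r,Q_\beta r\rangle\le\langle r,K_\beta r\rangle\le\tfrac\lambda4\|y\|^2.\tag{3.2}$$

Our first lemma controls the derivative along a rescaling of a block of weights.

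**Lemma 2.** *Let $F\subseteq[p]$ with $z=\|\beta_F\|_1\le M$, and put $K^F=\mathbf E[\mathbf 1\{N_F\ge1\}\chi\otimes\chi]$. Then*
$$-2\lambda\sum_{j\in F}\beta_j\partial_j\mathcal J_n(\beta)\le L\langle r,K^Fr\rangle+\lambda z\|y\|^2.$$

*Proof.* By (3.1) and Lemma 1, the left side is at most $\mathbf E[N_F\langle r,\chi\rangle^2]$. The event $\{N_F\le L\}$ contributes at most $L\langle r,K^Fr\rangle$. On its complement use $\langle r,\chi\rangle^2\le\|y\|^2$ and
$$\mathbf E[N_F\mathbf 1\{N_F>L\}\mid t]=tz\,\mathbf P(N_F\ge L\mid t)\le z\cdot z^L/L!\le\lambda z.\qquad∎$$

A negative partial derivative at a zero coordinate does not by itself rule out stationarity, because the $\ell_1$ constraint may be active. The next lemma accounts for this.

**Lemma 3.** *Suppose $\|y\|^2\le2\sigma^2$ and $\gamma\ge\sigma^2L/M$. If $\beta$ is stationary in $\mathcal B_{M,V}$, then for every $l\notin V$,*
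$$\langle r,(Q_\beta\circ(1+G_l))r\rangle\le C\lambda\gamma.$$

*Proof.* Test stationarity against the feasible point whose unpinned part is $Me_l$. This gives
$$-M\,\partial_l\mathcal J_n\le M\gamma-\sum_{j\notin V}\beta_j\partial_j\mathcal J_n.$$
Apply Lemma 2 with $F=V^c$, using $K^F\preceq K_\beta$ and (3.2):
$$-2\lambda\,\partial_l\mathcal J_n\le2\lambda\gamma+\lambda\Big(\frac L{4M}+1\Big)\|y\|^2\le C\lambda\gamma.$$
Here we used $\sigma^2\le\bar b\gamma$. Conclude with (3.1) and (3.2). ∎

The last lemma lets us delete the noise variables from the residual.

**Lemma 4.** *Let $A,B\succeq0$, $r=\lambda(A+B+\lambda I)^{-1}y$ and $r_A=\lambda(A+\lambda I)^{-1}y$. Then $\langle r,Br\rangle\le\langle r_A,Br_A\rangle$.*

*Proof.* We have $(A+\lambda I)(r_A-r)=Br$, so $\langle r_A-r,Br\rangle\ge0$. Thus
$$\langle r,Br\rangle\le\langle r_A,Br\rangle\le\langle r_A,Br_A\rangle^{1/2}\langle r,Br\rangle^{1/2}.\qquad∎$$

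## 4. Finite-Sample Guarantees

### 4.1 Problem setup

We use the signal model of [RLJ21].

**Assumption 1.** For a set $S$ of size $s\ge1$, we have $\mathbb E[Y\mid X]=f^*(X_S)$, and $X_S$ is independent of $X_{S^c}$. Also $\mathbb E[e^{Y^2/\sigma^2}\mid X]\le2$ almost surely.

The noise variables $X_{S^c}$ may depend on one another, and the error $\xi=Y-f^*(X_S)$ may be heteroscedastic in them. A merely unconditional sub-Gaussian bound costs a factor $\log n$ in $\sigma^2$ (Appendix A.4).

We assume $\lambda\ge n^{-2}$ and $b:=M+s\tau\le\bar b$. When nothing is pinned, we set $\tau=0$. Fix $\Lambda$ with
$$\log p+s\log n\le\Lambda\le n.$$
The penalty is required to satisfy, for a sufficiently large $C_0$,
$$\gamma\ge C_0\,\sigma^2L\Big(\frac1M+\frac{\Lambda}{n\lambda}\Big).\tag{4.1}$$

### 4.2 No-false-positive guarantee

**Theorem 1.** *Under Assumption 1 and (4.1), with probability at least $1-Ce^{-\Lambda}$, for all $V\subseteq S$ and all $\beta\in\mathcal B_{M,V}$,*
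$$\sum_{j\notin S}\beta_j\,\partial_j\mathcal J_{n,\gamma}(\beta)\ge\frac\gamma2\|\beta_{S^c}\|_1.$$
*In particular, every stationary point has $\beta_{S^c}=0$.*

**Remark.** The inequality holds on the whole feasible set. Scaling down the noise weights always lowers the empirical objective.

### 4.3 Power guarantees

**Assumption 2.** The coordinates of $X_S$ are independent.

Write $f^*=\sum_{T\subseteq S}f_T^*(X_T)$ for the functional ANOVA decomposition, in which $f_T^*$ has mean zero in each argument. Let $X'$ be an independent copy of $X$.

**Definition 1.** The *signal size* of a nonempty $T\subseteq S$ is
$$\mathcal E_T=(-1)^{|T|}\,\mathbb E\Big[f_T^*(X_T)f_T^*(X_T')\prod_{j\in T}|X_j-X_j'|\Big]=\int\big|\mathbb E[f_T^*(X_T)e^{i\omega^\top X_T}]\big|^2\prod_{j\in T}\frac{d\omega_j}{\pi\omega_j^2}.$$
A *chain* is a sequence $T_1\subset\dots\subset T_k\subseteq S$ with $|T_m|=m$.

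The second expression follows from $|z|=\int(1-\cos\omega z)\,d\omega/(\pi\omega^2)$. It shows that $\mathcal E_T>0$ exactly when $f_T^*\ne0$. For $T=\{l\}$, it is the additive-model signal size of [RLJ21], and the squared martingale difference divergence of [SZ14].

The signal sizes in [RLJ21, Definitions 2 and 3] are no larger than ours. Each is at most $\mathbb E[f_T^*(X_T)f_T^*(X'_T)h(\|X_T-X_T'\|_1)]$ for every $T$ in the relevant chain. This is at most $\mathcal E_T$, since the Cauchy density of scale $t\le1$ is at most $1/(\pi\omega^2)$.

#### 4.3.1 Recovery at the optimal threshold

Let $d$ be the supremum of $\operatorname{tr}K_\beta(K_\beta+\lambda I)^{-1}$ over all designs and all $\beta$ supported in $S$ with $\|\beta\|_1\le b$. Appendix B.1 shows that
$$d\le1+e\lambda^{-1/2}\Big[\big(1+C\sqrt{b/s}\,\log n\big)^s-1\Big].\tag{4.2}$$

**Theorem 2.** *Under Assumptions 1–2 and (4.1), the following holds with probability at least $1-Ce^{-\Lambda}$. Let $V,T\subseteq S$ with $T\setminus V=\{l\}$, and suppose*
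$$\tau^{|T|-1}\mathcal E_T\ge C^{|T|}\Big(\lambda\gamma+\frac{\sigma^2d^2}{n^2}\Big).$$
*Then every stationary point in $\mathcal B_{M,V}$ has $\beta_l>0$.*

Main effects are the case $V=\emptyset$, $T=\{l\}$, with $\tau^0=1$. For interactions, put $V_0=\emptyset$ and $V_m=V_{m-1}\cup\operatorname{supp}\beta^{(m)}$, where $\beta^{(m)}$ is *any* stationary point in $\mathcal B_{M,V_{m-1}}$.

**Corollary 1.** *Under Assumptions 1–2, take equality in (4.1). Each of the following holds with probability at least $1-Ce^{-\Lambda}$.*

*(a) Let $M=n^{-a}$ with $0<a\le1$ and $sM\log^2n\le1$, and let $\lambda=M\Lambda/n$. Every stationary point in $\mathcal B_M$ satisfies*
$$\Big\{l\in S:\ \mathcal E_{\{l\}}\ge\frac Ca\,\frac{\sigma^2\Lambda}n\Big\}\subseteq\operatorname{supp}\beta\subseteq S.$$

*(b) Fix $s$, $M$ and $\tau>0$, and let $\lambda=\Lambda/n$. There is $C'=C'(s,M,\tau,\mu)$ such that $T_k\subseteq V_k\subseteq S$ for every chain with*
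$$\min_{m\le k}\mathcal E_{T_m}\ge C'\sigma^2\,\frac{\Lambda\log n+\log^{2s}n}{n}.$$

**Proposition 1.** *Let $p\ge k+15$ and $n\ge k^2\log p$. For every estimator $\widehat S$ there is a law satisfying Assumptions 1–2, with $S=T_k$ for a chain and*
$$\mathcal E_{T_m}=\frac{\sigma^2\log(p-k+1)}{32n}\quad(m\le k),$$
*under which $\mathbb P(\widehat S\ne S)\ge1/2$.*

Both statements are proved in Appendix B.

**Remark.** Part (a) is therefore optimal up to a constant when $s\log n\lesssim\log p$. It uses a small radius $M$. Part (b) keeps $M$ fixed, as [RLJ21] does, and loses only powers of $\log n$. Theorem 2 allows $T\setminus\{l\}$ to be any subset of the selected variables. It thus also covers merged staircases [ABM22], such as $X_1+X_2+X_1X_2X_3$.

#### 4.3.2 Hierarchical interactions in a single solve

**Theorem 3.** *Under Assumptions 1–2 and (4.1), the following holds with probability at least $1-Ce^{-\Lambda}$. If a chain satisfies*
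$$\mathcal E_{T_m}\ge C^m\Big(\gamma\lambda^{1/(2k-1)}+\frac{\sigma^2\Lambda}{n\lambda}\Big)\qquad(m\le k),$$
*then every stationary point in $\mathcal B_M$ satisfies $T_k\subseteq\operatorname{supp}\beta\subseteq S$.*

For fixed $M$ and $k$, the choice $\lambda=(\Lambda/n)^{1-1/(2k)}$ gives a threshold of order $\sigma^2L(\Lambda/n)^{1/(2k)}$. We also obtain exact recovery in the hierarchical model of [RLJ21].

**Corollary 2.** *Fix $M$, $\sigma$ and the law of $(X_S,Y)$. Suppose Assumptions 1–2 hold and each $l\in S$ belongs to a set in some chain whose components $f^*_{T_m}$ are all nonzero. There are $\lambda,\gamma,C'$, independent of $n$ and $p$, with the following property. If $n\ge C'\log p$, then with probability at least $1-Ce^{-n/C'}$ every stationary point in $\mathcal B_M$ has support exactly $S$.*

*Proof.* Take $\gamma=C_0\sigma^2L(1/M+1)$. Since $L\le C\log(e/\lambda)$, the term $\gamma\lambda^{1/(2s-1)}$ tends to zero with $\lambda$. Fix $\lambda$ small, and apply Theorem 3 with $\Lambda=\epsilon\lambda n$ for a small constant $\epsilon$. ∎

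### 4.4 Concentration of the gradients

Let $\mathcal J$ be the population version of $\mathcal J_n$. The next result is proved in Appendix C and does not use Assumptions 1–2.

**Theorem 4.** *Suppose $\|Y\|_{\psi_2}\le\sigma$. For $0<\lambda\le1$ and $u\ge1$, with probability at least $1-Ce^{-u}-e^{-n}$,*
$$\sup_{\beta\in\mathcal B_M}\|\nabla\mathcal J_n(\beta)-\nabla\mathcal J(\beta)\|_\infty\le\frac{C\sigma^2}{\lambda^2}\sqrt{\frac{\log p+u}n}.$$

### 4.5 Proof of Theorem 1

Since $\mathbb E\exp(n\|y\|^2/\sigma^2)\le2^n$, the event $\|y\|^2\le2\sigma^2$ has probability at least $1-e^{-n}$. We work on it in all remaining proofs.

Fix a feasible $\beta$ with $z=\|\beta_{S^c}\|_1>0$. Let $\chi^S$ be the factor of $\chi$ that involves the variables in $S$. Split $K_\beta=A+B$, where $B=K^{S^c}$ and
$$A=\mathbf E[e^{-tz}\chi^S\otimes\chi^S]=h\Big(z+\sum_{j\in S}\beta_jD_j\Big).\tag{4.3}$$
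The kernel $A$ ignores $X_{S^c}$ and has only $s+1$ parameters, $(\beta_S,z)$. This is what makes the following estimate possible. Its proof is in Appendix A.1.

**Lemma 5.** *With probability at least $1-Ce^{-\Lambda}$, for all $(\beta_S,z)\ge0$ of $\ell_1$ norm at most $b$, all $k\ge1$ and all $J\in(S^c)^k$,*
$$\langle r_A,(A\circ G_J)r_A\rangle\le C\sigma^2(\lambda+k\Lambda/n).$$

Condition on $t$ and $N_{S^c}=k$. The noise letters are then $k$ independent draws from the law $(\beta_j/z)_{j\notin S}$. As $t\le1$,
$$B=\sum_{k\ge1}\mathbf E\Big[e^{-tz}\frac{(tz)^k}{k!}\chi^S\otimes\chi^S\Big]\circ\bar G^k\preceq\sum_{k\ge1}\frac{z^k}{k!}A\circ\bar G^k,\qquad\bar G=\sum_{j\notin S}\frac{\beta_j}zG_j.$$
Each $\bar G^k$ is a convex combination of the kernels $G_J$ with $J\in(S^c)^k$. Lemmas 4 and 5 therefore give
$$\langle r,Br\rangle\le\langle r_A,Br_A\rangle\le C\sigma^2ze^z(\lambda+\Lambda/n).$$
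Now Lemma 2 with $F=S^c$, together with (4.1), yields
$$-\sum_{j\notin S}\beta_j\partial_j\mathcal J_n(\beta)\le C\sigma^2Lz\Big(1+\frac\Lambda{n\lambda}\Big)\le\frac{\gamma z}2.$$
This is the asserted inequality. Setting $\beta_{S^c}$ to zero preserves feasibility, so a point with $z>0$ is not stationary. ∎

### 4.6 Proof of Theorem 2

We first build a test function for each $T$ with $\mathcal E_T>0$. With independent uniform $U_j$, put
$$\varepsilon_U(x)=\prod_{j\in T}\big(\operatorname{sgn}(x_j-U_j)-\mathbb E\operatorname{sgn}(X_j-U_j)\big),\qquad a(U)=\mathbb E[Y\varepsilon_U(X)].$$
ANOVA orthogonality gives $a(U)=\mathbb E[f_T^*\prod_{j\in T}\operatorname{sgn}(X_j-U_j)]$. Hence
$$\mathbf E\,a(U)^2=\mathbb E\Big[f_T^*(X_T)f_T^*(X_T')\prod_{j\in T}G_j\Big]=\mathcal E_T.$$
The function $g_T=\mathcal E_T^{-1/2}\,\mathbf E[a(U)\varepsilon_U]$ therefore satisfies
$$|g_T|\le2^{|T|},\qquad\mathbb E[Yg_T]=\sqrt{\mathcal E_T},\qquad\mathbb E[g_T\mid X_{[p]\setminus\{j\}}]=0\quad(j\in T).\tag{4.4}$$

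The kernel generated by the $j$th centered sign is $\preceq2(1+G_j)$. By Cauchy–Schwarz,
$$\langle r,g_T\rangle^2\le\mathbf E\langle r,\varepsilon_U\rangle^2\le2^{|T|}\Big\langle r,\prod_{j\in T}(1+G_j)\,r\Big\rangle.$$
Combine this with Lemma 1, applied to $T\setminus\{l\}$, and with Lemma 3. At any stationary point in $\mathcal B_{M,V}$ we obtain
$$\pi_{T\setminus\{l\}}\,\langle r,g_T\rangle^2\le C^{|T|}\lambda\gamma\qquad(l\in T\setminus V).\tag{4.5}$$

On the other hand, a fit that omits $X_l$ leaves the component $g_T$ in its residual. The following lemma is proved in Appendix A.2.

**Lemma 6.** *With probability at least $1-Ce^{-\Lambda}$, for all $l\in T\subseteq S$ with $\mathcal E_T>0$ and all $\beta$ supported in $S\setminus\{l\}$ with $\|\beta\|_1\le b$,*
$$\big|\langle r,g_T\rangle-\sqrt{\mathcal E_T}\big|\le C2^{|T|}\sigma\big(\sqrt{\Lambda/n}+d/n\big).$$

Suppose $\beta$ is stationary and $\beta_l=0$. By Theorem 1 it is supported in $S\setminus\{l\}$, and $\pi_{T\setminus\{l\}}=\tau^{|T|-1}\le1$. Lemma 6 and (4.5) give
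$$\tau^{|T|-1}\mathcal E_T\le C^{|T|}\big(\lambda\gamma+\sigma^2\Lambda/n+\sigma^2d^2/n^2\big).$$
By (4.1), $\sigma^2\Lambda/n\le\lambda\gamma$. This contradicts the hypothesis once the constant there is large enough. ∎

### 4.7 Proof of Theorem 3

If the residual misses the component $g_T$, then the fit must contain it. We show that this forces a lower bound on $\pi_T$, which in turn exposes the next set in the chain. We need one more estimate, proved in Appendix A.3.

**Lemma 7.** *Let $W=W(X,Y)$ satisfy $\|W\|_{\psi_2}\le v$, and let $u\ge1$. With probability at least $1-4e^{-u}$, every word $J$ of length $k\ge0$ satisfies*
$$\mathbf E\big((\widehat{\mathbb E}-\mathbb E)[W\chi_J]\big)^2\le Cv^2(k\log p+u)/n.$$

The word defining $\chi$ has mean length at most $\|\beta\|_1$. Apply Lemma 7 with $W=g_T$ and $u=2\Lambda$, and Hoeffding's inequality to $Yg_T$. Take a union bound over the at most $2^s$ sets $T$. Writing $m=|T|$, we have with probability at least $1-Ce^{-\Lambda}$, for all $T$ and all $\beta\in\mathcal B_M$,
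$$\mathbf E\big((\widehat{\mathbb E}-\mathbb E)[g_T\chi]\big)^2\le C4^m\frac\Lambda n,\qquad\big|\langle y,g_T\rangle-\sqrt{\mathcal E_T}\big|\le C2^m\sigma\sqrt{\frac\Lambda n}.\tag{4.6}$$

Let $\beta$ be stationary. Since $y-r=\lambda^{-1}K_\beta r$,
$$\langle y-r,g_T\rangle=\frac1\lambda\mathbf E\big[\langle r,\chi\rangle\,\mathbb E[g_T\chi]\big]+\frac1\lambda\mathbf E\big[\langle r,\chi\rangle\,(\widehat{\mathbb E}-\mathbb E)[g_T\chi]\big].$$
By Cauchy–Schwarz, (3.2) and (4.6), the square of the second term is at most $C4^m\sigma^2\Lambda/(n\lambda)$.

For the first term, (4.4) shows that $\mathbb E[g_T\chi]=0$ unless $N_j\ge1$ for all $j\in T$. That event has $\mathbf P$-probability at most $\pi_T$. Choose $j\in T$ with $\beta_j\le\pi_T^{1/m}$. By Cauchy–Schwarz and Lemmas 1 and 3, the square of the first term is at most
$$\frac{4^m\pi_T}{\lambda^2}\,\mathbf E[N_j\langle r,\chi\rangle^2]=\frac{4^m\pi_T\beta_j}{\lambda^2}\langle r,(Q_\beta\circ G_j)r\rangle\le C4^m\frac\gamma\lambda\,\pi_T^{1+1/m}.$$
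Together with (4.5) and (4.6), this shows that whenever $l\in T$ and $\pi_{T\setminus\{l\}}>0$,
$$\mathcal E_T\le C_1^m\Big(\frac{\lambda\gamma}{\pi_{T\setminus\{l\}}}+\frac\gamma\lambda\,\pi_T^{1+1/m}+\frac{\sigma^2\Lambda}{n\lambda}\Big).\tag{4.7}$$

Put $\eta=\lambda^{1/(2k-1)}\le1$ and $T_0=\emptyset$, and take $C\ge2C_1$ in the hypothesis. We claim that
$$\pi_{T_m}\ge\eta^{2km/(m+1)}\qquad(0\le m\le k).$$
This is trivial for $m=0$. If it holds for $m-1$, then $\lambda/\pi_{T_{m-1}}\le\eta^{2k/m-1}\le\eta$. For $T=T_m$, the first and third terms of (4.7) then contribute at most $\mathcal E_{T_m}/2$. So the second contributes at least $\mathcal E_{T_m}/2\ge C_1^m\gamma\eta$. That is, $\pi_{T_m}^{1+1/m}\ge\lambda\eta=\eta^{2k}$, which proves the claim.

Thus $\pi_{T_k}>0$. Theorem 1 supplies the inclusion $\operatorname{supp}\beta\subseteq S$. ∎

## 5. Discussion

For main effects, nonconvexity has no statistical cost. Any stationary point of (1.1) detects them at the rate of the best possible procedure when $s\log n\lesssim\log p$. For hierarchical interactions and fixed $s$, the same is true of repeated solves, up to logarithms.

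Some limits remain. We do not know whether the single-solve exponent $1/(2k)$ is sharp. Our penalty is bounded away from zero, so Theorem 1 complements the unpenalized results of [JLR21, RLJ25] and does not contain them. Finally, some hierarchy is needed for a statement about all stationary points: if $\mathbb EY=0$ and there are no main effects, the origin is stationary in the population.

## Appendix A. Concentration Estimates

We use three facts. In the first two, $Z$ has independent centered coordinates with $\|Z_i\|_{\psi_2}\le v$.

- *Hoeffding* [Ver18, Proposition 2.6.1]: $\|\sum_ia_iZ_i\|_{\psi_2}\le Cv(\sum_ia_i^2)^{1/2}$.
- *Hanson–Wright* [RV13, Theorem 1.1]: for a fixed matrix $R$, with probability at least $1-2e^{-u}$,
$$|Z^\top RZ-\mathbb EZ^\top RZ|\le Cv^2(\|R\|_F\sqrt u+\|R\|_{\rm op}u).$$
- *Averaging:* suppose $\|Z_\omega\|_{\psi_2}\le v$ for each value $\omega$ of the auxiliary randomness. Jensen's inequality gives $\mathbb E\exp(\mathbf EZ_\omega^2/v^2)\le2$, so
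$$\mathbb P(\mathbf EZ_\omega^2>v^2u)\le2e^{-u}.\tag{A.1}$$

Assumption 1 implies that $|f^*|\le\sigma$ and that, given $X$, the error $\xi$ has $\psi_2$ norm at most $C\sigma$.

We also use nets. The parameter sets in Lemmas 5 and 6 have $n^{-3}$-nets in $\ell_1$, contained in those sets, of size at most $(1+2\bar bn^3)^{s+1}\le e^{C\Lambda}$. Moving the parameter by $n^{-3}$ changes the kernel, $A$ or $K_\beta$, by at most $2n^{-3}$ pointwise. By the resolvent identity, the residual changes by at most $2n^{-3}\|y\|/\lambda\le C\sigma/n$. The quantities in the two lemmas then change by at most $C\sigma^2/n$ and $C2^{|T|}\sigma/n$, respectively. So it suffices to prove both lemmas on a net.

### A.1 Proof of Lemma 5

Fix a net point and a word $J$. Put $R=\lambda(A+\lambda I)^{-1}$ and $\bar\chi_J=\chi_J-\mathbb E\chi_J$. By (4.3), and since $|\mathbb E\chi_J|\le1$,
$$\langle r_A,(A\circ G_J)r_A\rangle=\mathbf E\big[e^{-tz}\langle Ry,\chi^S\chi_J\rangle^2\big]\le2\langle r_A,Ar_A\rangle+2\,\mathbf E\langle Ry,\chi^S\bar\chi_J\rangle^2.$$
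The first term is at most $\lambda\sigma^2$, as in (3.2). For the second, fix the auxiliary randomness and write
$$\langle Ry,\chi^S\bar\chi_J\rangle=\langle Rf^*,\chi^S\bar\chi_J\rangle+\langle\xi,R(\chi^S\bar\chi_J)\rangle.$$
Given the sample values of $X_S$, the vector $Rf^*$ is fixed, and the $\bar\chi_J(X^{(i)})$ are independent, centered and bounded by $2$. Given all covariates, $R(\chi^S\bar\chi_J)$ is fixed and has norm at most $2$. By Hoeffding's inequality, both summands have $\psi_2$ norm at most $C\sigma/\sqrt n$.

Apply (A.1) with $u=\log(\text{net size})+k\log p+k+\Lambda\le Ck\Lambda$. Summed over net points, words and $k\ge1$, the failure probabilities total at most $2e^{-\Lambda}$. ∎

### A.2 Proof of Lemma 6

Fix $T$, $l$ and a net point. Let $\mathcal F$ be generated by the sample values of $X_{S\setminus\{l\}}$. The symmetric matrix $R=\lambda(K_\beta+\lambda I)^{-1}$ is $\mathcal F$-measurable, with $0\preceq R\preceq I$ and $\operatorname{tr}(I-R)\le d$.

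Put $g=2^{-|T|}g_T$ and $y/\sigma=w+\zeta$, where $w=\mathbb E[y/\sigma\mid\mathcal F]$, so that $|w_i|\le1$. Given $\mathcal F$, the pairs $(g_i,\zeta_i)$ are independent and centered, by (4.4), with bounded $\psi_2$ norms. Let $c_i=\mathbb E[g_i\zeta_i\mid\mathcal F]$. The $c_i$ are i.i.d., bounded by $1$, and have mean $\bar c=2^{-|T|}\sqrt{\mathcal E_T}/\sigma$. We decompose
$$\langle g,Ry/\sigma\rangle-\bar c=\langle g,Rw\rangle+\Big(\langle g,R\zeta\rangle-\frac1n\sum_iR_{ii}c_i\Big)+\Big(\frac1n\sum_ic_i-\bar c\Big)-\frac1n\sum_i(1-R_{ii})c_i.$$

The last term has absolute value at most $d/n$. Hoeffding's inequality applies to the first term, given $\mathcal F$, and to the third. For the second, write
$$4\langle g,R\zeta\rangle=\langle g+\zeta,R(g+\zeta)\rangle-\langle g-\zeta,R(g-\zeta)\rangle,$$
and apply Hanson–Wright to each form, given $\mathcal F$, with $\|R\|_F\le\sqrt n$.

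With probability at least $1-8e^{-u}$, the first three terms total at most $C(\sqrt{u/n}+u/n)$ in absolute value. Take $u=C\Lambda$, large enough for a union bound over the nets and the at most $s2^s$ pairs $(T,l)$. Since $\Lambda\le n$, the lemma follows. ∎

### A.3 Proof of Lemma 7

For fixed thresholds $U_i$, Hoeffding's inequality gives $\|(\widehat{\mathbb E}-\mathbb E)[W\chi_J]\|_{\psi_2}\le Cv/\sqrt n$. Apply (A.1) at level $u+2k\log p$. The failure probabilities sum to at most $2e^{-u}\sum_{k\ge0}p^{-k}\le4e^{-u}$. ∎

### A.4 Unconditionally sub-Gaussian responses

Suppose only that $\|Y\|_{\psi_2}\le\sigma$. The conditional tail bound was used only at the sample points, given $X$ or given $X_{S\setminus\{l\}}$. By Markov's inequality, these $(s+1)n$ conditional expectations of $e^{Y^2/\sigma^2}$ are all at most $n^5$, outside an event of probability $O(n^{-3})$. By Jensen's inequality, multiplying $\sigma^2$ by $5\log_2n$ turns the bound $n^5$ into $2$.

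In each conditional argument, the bound needed depends only on the variables conditioned on, so we may restrict to the event where it holds. Theorems 1–3 thus remain valid with the larger $\sigma^2$ and an additional failure probability $O(n^{-3})$.

## Appendix B. Rates and the Lower Bound

### B.1 Proof of (4.2)

For $x>0$ and $|z|\le2$, we have the Fourier series
$$e^{-x|z|}=\sum_{k\in\mathbb Z}w_x(k)e^{i\pi kz/2},\qquad w_x(k)=\frac{x\,(1-(-1)^ke^{-2x})}{2(x^2+\pi^2k^2/4)}.$$
Here $0\le w_x(0)\le1$, and $0\le w_x(k)\le x/k^2$ for $k\ne0$. For $x=0$ only the constant term is present.

Multiply over $j\in S$ and integrate over $t$. This writes $K_\beta$ as a sum over $k\in\mathbb Z^S$ of positive semidefinite Hermitian matrices $K_k$ of rank at most one, with traces
$$W(k)\le\prod_{j:k_j\ne0}\beta_j/k_j^2.$$
Since $K_k\preceq K_\beta$, we have $\operatorname{tr}K_k(K_\beta+\lambda I)^{-1}\le W(k)/(W(k)+\lambda)$. So for $\frac12<\vartheta\le1$,
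$$\operatorname{tr}K_\beta(K_\beta+\lambda I)^{-1}\le1+\lambda^{-\vartheta}\Big[\prod_{j\in S}\Big(1+2\beta_j^\vartheta\sum_{k\ge1}k^{-2\vartheta}\Big)-1\Big].$$
Take $\vartheta=\frac12+\frac1{2\log n}$. Then $\lambda^{-\vartheta}\le e\lambda^{-1/2}$, the inner sum is at most $1+\log n$, and $\beta_j^\vartheta\le\bar b\sqrt{\beta_j}$. The arithmetic–geometric mean inequality and $\sum_j\sqrt{\beta_j}\le\sqrt{sb}$ complete the proof. ∎

### B.2 Proof of Corollary 1

(a) Here $n^{-2}\le\lambda\le1$ and $L\le\lceil2/a\rceil$. Also $\lambda\gamma=2C_0\sigma^2L\Lambda/n$. Since $b=M$ and $sM\log^2n\le1$, (4.2) gives
$$d\le1+C\sqrt{sM/\lambda}\,\log n=1+C\sqrt{sn/\Lambda}\,\log n.$$
As $s\log^2n\le\Lambda^2$, we get $d^2/n^2\le C\Lambda/n$. Apply Theorems 1 and 2.

(b) Here $\lambda\gamma\le C'\sigma^2\Lambda\log n/n$, and (4.2) gives $d^2/n^2\le C'\log^{2s}n/n$. The events of Theorems 1 and 2 cover all $V\subseteq S$ at once. Suppose $T_{m-1}\subseteq V_{m-1}\subseteq S$. Then $T_m\setminus V_{m-1}$ has at most one element, and the two theorems give $T_m\subseteq V_m\subseteq S$. ∎

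### B.3 Proof of Proposition 1

This is the usual Fano argument. Let $X$ be uniform on $\{\pm1\}^p$, and let $\xi\sim N(0,\sigma^2/16)$ be independent of $X$. Put $N=p-k+1$ and $\theta^2=\sigma^2\log N/(32n)$. For $l\in\{k,\dots,p\}$, set
$$Y=\theta\sum_{m<k}X_1\cdots X_m+\theta X_1\cdots X_{k-1}X_l+\xi.$$
Each monomial has signal size $\theta^2$. Since $k\theta\le\sigma/4$, we have $\mathbb E[e^{Y^2/\sigma^2}\mid X]\le e^{1/8}(3/4)^{-1/2}<2$.

Compare each sample law with the one in which the last monomial is deleted. Their Kullback–Leibler divergence is $8n\theta^2/\sigma^2=\frac14\log N$. By Fano's inequality, the error probability for some $l$ is at least $1-\frac14-\frac{\log2}{\log N}\ge\frac12$. ∎

## Appendix C. Proof of Theorem 4

Let $\epsilon=\sqrt{(\log p+u)/n}$. For $\beta\in\mathcal B_M$, define maps into $L^2(\mathbf P)$ by
$$\Phi(x)=\chi(x),\qquad\Psi_0(x)=\sqrt t\,\chi(x),\qquad\Psi_l(x)=\sqrt t\,\chi(x)\operatorname{sgn}(x_l-U).$$
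They have norm at most $1$, and their kernels are $K_\beta$, $Q_\beta$ and $Q_\beta\circ G_l$. In this appendix, $\|\cdot\|_*$ is the norm of $L^2(\mathbf P)$.

Apply Lemma 7 with $W=Y$ and with $W=1$. For all $\beta$, and for $\Psi$ any of these maps,
$$\|(\widehat{\mathbb E}-\mathbb E)[Y\Psi]\|_*\le C\sigma\epsilon,\qquad\|(\widehat{\mathbb E}-\mathbb E)[\Psi\otimes\Phi]\|_{\rm HS}\le C\epsilon.$$
Indeed, each squared norm is at most an average of the quantities in Lemma 7 over a random word of mean length at most $2M+1$.

Let $w,\widehat w\in L^2(\mathbf P)$ be the population and sample ridge coefficients for $\Phi$, with fitted functions $f,\widehat f$. Since $\lambda\|w\|_*^2\le\mathbb EY^2\le\sigma^2$,
$$\|(\widehat{\mathbb E}-\mathbb E)[(Y-f)\Psi]\|_*\le C\sigma\epsilon/\sqrt\lambda.$$
With $\widehat\Sigma=\widehat{\mathbb E}[\Phi\otimes\Phi]$, the normal equations give $(\widehat\Sigma+\lambda I)(\widehat w-w)=(\widehat{\mathbb E}-\mathbb E)[(Y-f)\Phi]$. As $\|\widehat\Sigma^{1/2}(\widehat\Sigma+\lambda I)^{-1}\|_{\rm op}\le\lambda^{-1/2}$,
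$$\|\widehat f-f\|=\|\widehat\Sigma^{1/2}(\widehat w-w)\|_*\le C\sigma\epsilon/\lambda.$$

Consequently, $\widehat v_l=\widehat{\mathbb E}[(Y-\widehat f)\Psi_l]$ and $v_l=\mathbb E[(Y-f)\Psi_l]$ differ by at most $C\sigma\epsilon/\lambda$, for $0\le l\le p$. Both have norm at most $\sqrt2\,\sigma$. Formula (3.1) reads
$$2\lambda\,\partial_l\mathcal J_n=\|\widehat v_0\|_*^2-\|\widehat v_l\|_*^2.$$
The same computation in $L^2(\mathbb P)$ gives $2\lambda\,\partial_l\mathcal J=\|v_0\|_*^2-\|v_l\|_*^2$. Subtracting proves the theorem. ∎
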